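# Jump Conditions for the Tsallis *q*-Triplet in Solar Wind Plasma During Shock Events

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

In three interplanetary shocks, Pavlos et al. (2013) found that the index $q_{stat}$ of the ion flux rises from the calm to the shock period, while $q_{sen}$ and $q_{rel}$ move in either direction. They took their results as evidence against classical magnetohydrodynamics (MHD). In this study the pattern is derived from the nonlinear ideal MHD equations, with $q_{stat}$ read from the tail of the flux derivative. At the front of a planar fast shock of any strength and obliquity, running into non-compressive plasma, $q_{stat}$ cannot decrease unless the spacecraft velocity lies on a certain cubic surface. A version for curved shocks also holds. Behind the front, every non-parallel fast shock turns a weak smooth density structure into a power law tail with $11/7\le q_{stat}\le5/3$. We also determine the exact range of the triplet of a stationary record. For multifractal weights built from the squared derivative, the only relation between the indices is $q_{sen}\le(9q_{stat}-11)/4$. Finally, exact shock solutions realize every pair of triplets allowed by this inequality and the law at the front, including the three observed pairs.

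## 1. Introduction

The solar wind is a magnetized plasma that carries Alfvénic fluctuations and pressure-balanced structures over a wide range of scales. Its small-scale increments have heavy tails, often described by the non-extensive statistics of Tsallis (1988). In that description a state is labelled by the triplet $(q_{sen},q_{stat},q_{rel})$, first measured by Burlaga and Viñas (2005).

Pavlos et al. (2013) estimated the triplet of the ion flux around three shocks. The one change common to all events was an increase of $q_{stat}$. They attributed it to a non-equilibrium phase transition and argued that classical MHD cannot account for the statistics.

Later surveys of shocks concentrate on spectra and helicities (Pitňa et al., 2016; Kilpua et al., 2025). The corresponding theory is linear and predicts wave amplitudes and spectra (McKenzie and Westphal, 1970; Zank et al., 2021). To our knowledge, no jump condition for any Tsallis index has been derived.

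Heavy gradient tails have been studied in other settings. E et al. (1997) and Bec and Frisch (2000) traced a probability density with exponent $-7/2$ in Burgers turbulence to nascent shocks, and we use their mechanism in section 3.3. Hagyard et al. (2026) model MHD density gradients with Student distributions, which are $q$-Gaussians, and fit the exponents to simulations.

The structure of the triplet is also unsettled. Algebraic relations between its members were proposed by Tsallis et al. (2005) and Gazeau and Tsallis (2019), and Tsallis (2011) lists the number of independent indices as an open question. Links between moments and multifractal spectra are studied by Grahovac and Leonenko (2014) and Kwapień et al. (2022).

In this study we extend the three observations to laws for whole classes of shocks. Section 2 gives the definitions. Section 3 proves the results and compares them with the published values. Sections 4 and 5 contain the summary and the interpretation. No new data or simulations are used.

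## 2. Theoretical Preliminaries

### 2.1 The index of a tail

A $q$-Gaussian has density proportional to $(1+z^2/z_0^2)^{-1/(q-1)}$. Its positive moments are finite exactly below the order $\nu=(3-q)/(q-1)$. For any fluctuating quantity $X$ we therefore put

$$\nu[X]=\sup\{a\ge0:\langle|X|^a\rangle<\infty\},\qquad q[X]=1+\frac{2}{\nu[X]+1}.\tag{1}$$

The mean is an ensemble average or the upper limit of a time average. Definition (1) returns $q$ for a $q$-Gaussian, and 1 for a Gaussian or bounded variable. Moreover,

$$|X|\le K(|X_1|+\dots+|X_n|)\quad\Longrightarrow\quad q[X]\le\max_i q[X_i].\tag{2}$$

We write $X\asymp Y$ when $X/Y$ lies between positive constants.

### 2.2 The *q*-triplet of a record

A *record* is a bounded stationary ergodic process $z(t)$ with locally absolutely continuous paths. We use the limiting forms of the estimators of Pavlos et al. (2013).

**The $q_{stat}$ index.** The derivative $\dot z$ is exactly $q$-Gaussian, with $1<q_{stat}<2$.

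**The $q_{sen}$ index.** Divide a window into equal boxes of length $\ell$, with normalized weights $\mu_i\propto\int_{\text{box }i}|\dot z|^k dt$. Here $k=2$ for the usual dissipation surrogate and $k=1$ for absolute increments. Put

$$\alpha_{min}=\lim_{\ell\to0}\frac{\log\max_i\mu_i}{\log\ell},\qquad \alpha_{max}=\lim_{\ell\to0}\frac{\log\min_i\mu_i}{\log\ell}.$$

Almost surely, for all sufficiently long windows, the limits must take fixed values $0<\alpha_{min}<\alpha_{max}<\infty$. Following Lyra and Tsallis (1998),

$$\frac1{1-q_{sen}}=\frac1{\alpha_{min}}-\frac1{\alpha_{max}}.\tag{3}$$

**The $q_{rel}$ index.** Divide the range of $z$ into any finite number of intervals, at least two of which have positive probability. The mutual information of the binned values at large lag $\tau$ must obey $I(\tau)\asymp\tau^{-1/(q_{rel}-1)}$.

Thus $q_{sen}<1$, $1<q_{stat}<2$ and $q_{rel}>1$. These ranges are understood whenever we speak of a triplet.

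### 2.3 Fast MHD shocks

Consider planar flow with mass coordinate $\xi$, specific volume $v=1/\rho$, velocity $\mathbf U=(u,w)$ and field $\mathbf B=(B_n,B)$. The two-component vectors $w$ and $B$ are tangential, and $B_n$ is constant. The total pressure is $P=p+|B|^2/2$, the entropy is $S$, and the internal energy is $e=pv/(\gamma-1)$. We take $1<\gamma<2$. The ideal MHD equations are

$$v_t=u_\xi,\quad u_t=-P_\xi,\quad w_t=B_nB_\xi,\quad (vB)_t=B_nw_\xi,\quad S_t=0.\tag{4}$$

Let a front move with speed $d\xi/dt=m>0$. The superscripts $-$ and $+$ mean upstream and downstream, and $[X]=X^+-X^-$. The jump conditions are (Jeffrey and Taniuti, 1964)

$$[u]=-m[v],\quad [P]=m[u],\quad m[w]=-B_n[B],\quad m[vB]=-B_n[w],\tag{5}$$

$$\frac{[pv]}{\gamma-1}=\Delta\left(\frac{p^++p^-}{2}+\frac{|[B]|^2}{4}\right),\qquad\Delta=v^--v^+.\tag{6}$$

Let $C$ be the fast speed in the mass coordinate. A *fast shock* has $\Delta>0$, $C^-<m<C^+$ and $m^2v^+>B_n^2$. From (5),

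$$(m^2v^--B_n^2)B^-=(m^2v^+-B_n^2)B^+,\qquad (m^2v^--B_n^2)[B]=m^2\Delta B^+.\tag{7}$$

From (6), $p^+v^+>(\gamma-1)\Delta p^+/2$, so

$$(\gamma-1)\Delta<2v^+.\tag{8}$$

We call the upstream plasma *calm* if $u^-$ and $P^-$ are uniform. This allows density structures, Alfvén waves and, for $B_n=0$, pressure-balanced structures, all of arbitrary amplitude.

## 3. Analysis and Results

### 3.1 The ion flux as a probe of the gradients

A spacecraft with velocity $\mathbf V$ measures the flux $J=\rho|\mathbf U-\mathbf V|$. The derivative of its signal is

$$Z_{\mathbf V}=(\partial_t+V_x\partial_x)J,$$

where $\partial_t$ is taken at fixed position $x$. We consider only velocities $\mathbf V$ bounded away from the plasma velocities.

In this section and the next, we fix an ensemble of front points whose states lie in a compact set of fast shocks. The fields are differentiable up to the front from each side. Let $\Gamma^\pm$ be the norm of all first derivatives of $(\rho,\mathbf U)$ on each side. Using $\xi$ in place of $x$ changes $\Gamma^\pm$ by bounded factors.

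By (2), $q[Z^\pm_{\mathbf V}]\le q[\Gamma^\pm]$. We call $\mathbf V$ *blind* if $q[Z^+_{\mathbf V}]<q[\Gamma^+]$, that is, if the heaviest downstream tail cancels in the flux.

**Lemma.** *All blind velocities lie in the zero set of one nonzero polynomial of degree at most three.*

*Proof.* Put $\mathbf Y=\mathbf V-\mathbf U$, and let a dot denote the material derivative. Downstream,

$$\Pi(\mathbf V):=|\mathbf Y|Z_{\mathbf V}=|\mathbf Y|^2(\dot\rho+Y_x\partial_x\rho)-\rho\,\mathbf Y\cdot(\dot{\mathbf U}+Y_x\partial_x\mathbf U)$$

is a cubic polynomial. Its cubic terms in $\mathbf Y$ give $\partial_x\rho$, and its linear terms give $\dot{\mathbf U}$. The coefficient of $Y_y^2$ gives $\dot\rho$, and those of $Y_xY_i$ then give $\partial_x\mathbf U$. Since $\mathbf U$ is bounded, the norm of the coefficients in $\mathbf V$ satisfies $\|\Pi\|\asymp\Gamma^+$.

Suppose no nonzero cubic vanishes on the blind set. Then the values at finitely many blind points $\mathbf V_i$ determine every cubic, so $\Gamma^+\le K\sum_i|Z^+_{\mathbf V_i}|$. By (2), $q[\Gamma^+]\le\max_iq[Z^+_{\mathbf V_i}]<q[\Gamma^+]$, a contradiction. ∎

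### 3.2 Determination of $q_{stat}$ at the front

Differentiating jump conditions along a front is a classical method (Thomas, 1947). We use it to recover the upstream gradients from the downstream ones, with the unknown motion of the front eliminated.

**Theorem 1.** *(a) At a planar fast shock, let $\Gamma_c$ be the norm of the first derivatives of $(u^-,P^-)$. For every $\mathbf V$ that is not blind,*

$$q[Z^-_{\mathbf V}]\le\max\{q[Z^+_{\mathbf V}],\,q[\Gamma_c]\}.$$

*In particular, for calm upstream plasma and any downstream driver,*

$$q^+_{stat}\ge q^-_{stat},\qquad q_{stat}^\pm=q[Z_{\mathbf V}^\pm].\tag{9}$$

*(b) Let the front be curved and the flow three-dimensional. Suppose that the upstream flow is of one of two types:*

- *a density structure, with $p$, $\mathbf B$ and $\mathbf U=\mathbf U_0$ uniform;*
- *an Alfvénic flow $\mathbf U=\mathbf U_0\pm\sqrt v\,\mathbf B$, with $\mathbf U_0$, $v$, $p$, $|\mathbf B|$ uniform and $|\mathbf B^-\times\mathbf B^+|$ bounded away from zero.*

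*Then the norm $\Gamma_{all}$ of the first derivatives of $(\rho,\mathbf U,p,\mathbf B)$ obeys $q[\Gamma^+_{all}]\ge q[\Gamma^-_{all}]$.*

*Proof of (a).* Put $h=B_nB$. Equations (4) give

$$P_\xi=-u_t,\qquad vP_t=-(\gamma p+|B|^2)u_\xi+h\cdot w_\xi,$$

$$h_\xi=w_t,\qquad vh_t=B_n^2w_\xi-hu_\xi.$$

So the first derivatives of $P^+$ and $h^+$ are bounded by $K\Gamma^+$. On the front, (5) and (7) give successively

$$m=\frac{[P]}{[u]},\quad v^-=v^++\frac{[u]}m,\quad h^-=\frac{m^2v^+-B_n^2}{m^2v^--B_n^2}\,h^+,\quad w^-=w^++\frac{[h]}m.$$

All denominators are bounded away from zero. Applying the derivative along the front, $d=\partial_t+m\partial_\xi$, we obtain

$$|dv^-|+|dh^-|+|dw^-|\le K(\Gamma^++\Gamma_c).$$

On the upstream side, equations (4) also give

$$v_t=u_\xi,\qquad mv_\xi=dv-u_\xi,$$

$$\left(m^2-\frac{B_n^2}{v}\right)w_\xi=m\,dw-dh-\frac{h\,u_\xi}{v},\qquad w_t=dw-mw_\xi.$$

Hence $\Gamma^-\le K(\Gamma^++\Gamma_c)$. The claim follows from (2), since $q[\Gamma^+]=q[Z^+_{\mathbf V}]$. Calm plasma has $\Gamma_c=0$.

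*Proof of (b).* In both cases the upstream pattern moves rigidly with velocity $\mathbf U_0$. The normal speed of the front relative to the pattern is $mv^-$ in the first case and $mv^-\pm\sqrt{v^-}B_n$ in the second. Both are bounded away from zero. Space-time derivatives tangent to the front therefore control all upstream derivatives. It suffices to express the upstream state on the front as a smooth function of the downstream state, without using the normal or the speed of the front.

For a density structure, (6) is a linear equation for $v^-$ with nonzero coefficient. Since $|[B]|=|[\mathbf B]|$, its solution is such a function.

For an Alfvénic flow, (6) determines $|[\mathbf B]|^2$, and hence the angle between $\mathbf B^-$ and $\mathbf B^+$. By (5) and (7), the vectors $\mathbf B^-$, $\mathbf B^+$ and $\mathbf U^+-\mathbf U_0$ are coplanar, and

$$|(\mathbf U^+-\mathbf U_0)\times\mathbf B^+|=|[B]|\,\big(mv^-\pm\sqrt{v^-}B_n\big).$$

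This is bounded away from zero because $|\mathbf B^-\times\mathbf B^+|=|B_n||[B]|$ is. Thus $\mathbf B^-$ has known length, lies in a known plane, and makes with $\mathbf B^+$ a known angle bounded away from $0$ and $\pi$. Locally it is one of two smooth functions of the downstream state, and it determines $\mathbf U^-$.

In both cases $\Gamma^-_{all}\le K\Gamma^+_{all}$, and (2) applies. ∎

### 3.3 Determination of $q_{stat}$ behind the front

We next show that a shock creates a heavy tail where there was none.

**Theorem 2.** *Take any constant planar fast shock with $B^-\ne0$, located at $\xi=0$ when $t=0$. Replace the upstream volume by $v^-(1+\varepsilon g(\xi))$, where $g\not\equiv0$ is smooth with compact support in $(0,L)$. Let $\mathbf V$ avoid the plane and the sphere (15).*

*For small $\varepsilon>0$, the shock emits a backward fast pulse that breaks at a time $t_*\asymp1/\varepsilon$. Sample $(x,t)$ uniformly in the region swept by this pulse, in the classical solution, between a suitable fixed time $T$ and $t_*$. Then there are $K_1,K_2>0$ such that, for large $\lambda$,*

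$$K_1\lambda^{-5/2}\le\operatorname{Prob}(|Z_{\mathbf V}|>\lambda)\le K_2\lambda^{-2}.\tag{10}$$

*Thus $q^-_{stat}=1$, whereas $11/7\le q^+_{stat}\le5/3$. If $g'''>0$ wherever $g'$ attains its minimum, then $q^+_{stat}=11/7$.*

We use two standard results.

- **Perturbation of a shock** (Majda, 1983; Li and Yu, 1985). Suppose the linearized jump conditions of a constant Lax shock determine the outgoing waves and the shock speed from the incoming waves. For data as above, any fixed $T$ and small $\varepsilon$, there is a unique piecewise smooth solution up to time $T$. In coordinates attached to the front, it differs from its linear approximation by $O(\varepsilon^2)$ in $C^3$.
- **Simple waves** (Lax, 1957). A smooth solution adjoining a constant state across a characteristic of the extreme family is a simple wave wherever the other characteristics come from that constant state.

*Proof. Step 1: wave variables.* Work in the upstream rest frame. By (7) the flow is coplanar, so we take $B$ and $w$ scalar, with $B>0$ and $B_n\ge0$. We use the elastic form of planar MHD (see Kulikovskii and Sveshnikova, 1995). For $B_n>0$ put

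$$y=(v,\,vB/B_n),\qquad W=e(v,S)+\frac{B_n^2y_2^2}{2v},\qquad\sigma=\nabla_yW=(-P,\,B_nB).$$

Then $y_t=\mathbf U_\xi$ and $\mathbf U_t=\sigma_\xi$, and the jump conditions become

$$[\mathbf U]=-m[y],\qquad[\sigma]=m^2[y],\qquad[W]=\tfrac12(\sigma^++\sigma^-)\cdot[y].\tag{11}$$

At the downstream state, the matrix

$$A=\nabla_y^2W=\frac1v\begin{pmatrix}\gamma p+B^2&-B_nB\\-B_nB&B_n^2\end{pmatrix}$$

has largest eigenvalue $C^2$, where now $C=C^+$. Let $r$ be its unit eigenvector with $r_1>0$. The second row of $A$ and (7) give $-[y]=\Delta(1,-a_1)$ and $r=r_1(1,-a_2)$, where

$$a_1=\frac{B_nB^+}{m^2v^--B_n^2},\qquad a_2=\frac{B_nB^+}{C^2v^+-B_n^2}.$$

For $B_n=0$, the quantity $b=vB$ is frozen and continuous across the front. We then take $y=v$, $\mathbf U=u$ and $W=e+b^2/(2v)$, and what follows holds with $a_1=a_2=0$.

*Step 2: a sign inequality.* Define

$$N=-r\cdot[y]=r_1\Delta(1+a_1a_2),\qquad H=\frac{(\gamma-1)r_1|[y]|^2}{v^+}=r_1\Delta\,\frac{(\gamma-1)\Delta}{v^+}(1+a_1^2).$$

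By (8) and $C>m$, we have $m^2(\gamma-1)\Delta/v^+<C(C+m)$. Also $m^2v^--B_n^2>m^2\Delta$, so

$$\frac{m^2\Delta}{v^+}a_1\le\frac{B_nB^+}{v^+}\le C^2a_2.$$

Multiply the last inequality by $(\gamma-1)a_1$, use $\gamma-1<1$, and add the previous one. This gives

$$m^2H<C(C+m)N<2C^2N.\tag{12}$$

*Step 3: the emitted pulse.* In this step a prime denotes the derivative of the downstream state with respect to $m$, at fixed upstream state. Let $\Theta$ be the temperature. Differentiating (11) gives $\Theta S'=m|[y]|^2$. Since $\partial_S\sigma=-(\gamma-1)(\Theta/v)(1,0)$, we have

$$r\cdot\sigma'=C^2\,r\cdot y'-mH=m^2\,r\cdot y'-2mN,\qquad r\cdot\mathbf U'=N-m\,r\cdot y'.$$

Solving these equations,

$$r\cdot\sigma'=-m\,\frac{2C^2N-m^2H}{C^2-m^2},\qquad r\cdot(\sigma'-C\mathbf U')=-\frac{C(C+m)N-m^2H}{C-m}.\tag{13}$$

In the linearized downstream flow, $r\cdot(\delta\sigma\mp C\delta\mathbf U)$ travels with speed $\pm C$. The upper sign gives the only wave that reaches the front from behind. By (12), the second expression in (13) is nonzero. This is the hypothesis of the perturbation result.

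The jump conditions are invariant under $(v,\mathbf U,m)\mapsto(cv,\sqrt c\,\mathbf U,m/\sqrt c)$ at fixed $p$ and $\mathbf B$. Taking $c=1+\varepsilon g$, the general linearized solution at the front is therefore

$$\delta\mathbf U=\tfrac12\varepsilon g[\mathbf U]+\omega\mathbf U',\qquad\delta\sigma=\omega\sigma',$$

with $\omega$ free. No wave arrives from behind, so $r\cdot(\delta\sigma-C\delta\mathbf U)=0$, which fixes $\omega$. Using $r\cdot[\mathbf U]=mN$ and propagating away from the front, we find

$$r\cdot\delta\sigma=\varepsilon\kappa\,g\!\left(\frac{m(\xi+Ct)}{C+m}\right),\qquad\kappa=\frac{Cm^2N\,(2C^2N-m^2H)}{2(C+m)\,\big(C(C+m)N-m^2H\big)}.\tag{14}$$

By (12), $\kappa>0$ for every shock considered.

*Step 4: steepening.* Fix $C_0$ between the Alfvén speed $B_n/\sqrt{v^+}$ and $C$. Up to time $T$, the other characteristics in the wedge $\xi\le-C_0t$ come from the constant state, so the solution there is a simple wave. Choose $T$ so large that the pulse interval

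$$\mathcal I=[-CT,\,-CT+L(C+m)/m]$$

lies inside the wedge at time $T$.

Along the simple wave, $dy=r\,d\theta$, $d\mathbf U=Cr\,d\theta$ and $dC^2/d\theta=\partial_r^3W$. This derivative is negative. Indeed $e_{vvv}<0$, and the magnetic part $W_B$ of $W$ satisfies $\partial_r^3W_B=-3(r_1/v)\partial_r^2W_B\le0$.

We may therefore parametrize the wave by its speed $\Lambda=-C(\theta)$, which increases with $\theta$. By (14), its profile at time $T$ is

$$\Lambda_0(\zeta)=-C+\varepsilon\kappa_1\,g\!\left(\frac{m(\zeta+CT)}{C+m}\right)+O(\varepsilon^2)\quad\text{in }C^3(\mathcal I),\qquad\kappa_1>0.$$

Since $g$ has compact support, $\Lambda_0'$ has a negative minimum $-1/s_*$ in the interior of $\mathcal I$, with $s_*\asymp1/\varepsilon$.

The region to the left of the last characteristic from $\mathcal I$ is a domain of determinacy. The classical solution there remains a simple wave until $t_*=T+s_*$. With $s=t-T$,

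$$\xi=\zeta+s\Lambda_0(\zeta),\qquad\Lambda_\xi=\Lambda_0'(\zeta)/D,\qquad D=1+s\Lambda_0'(\zeta).$$

*Step 5: the tail.* In the pulse,

$$Z_{\mathbf V}=\frac{dJ}{d\Lambda}\,\big(\rho(V_x-u)-\Lambda\big)\,\Lambda_\xi.$$

At the unperturbed state, the second factor and the first factor vanish respectively only if

$$V_x=u^+-Cv^+,\qquad r_1|\mathbf U^+-\mathbf V|^2=Cv^+\,r\cdot(\mathbf U^+-\mathbf V),\tag{15}$$

where $r$ and $\mathbf U^+$ are read as vectors in space. For other $\mathbf V$ and small $\varepsilon$, we have $|Z_{\mathbf V}|\asymp|\Lambda_0'|/D$.

Now fix $\varepsilon$. Large $|Z_{\mathbf V}|$ requires small $D$, and $D<1/2$ implies $|\Lambda_0'|\asymp1/s_*$. Also $dx\,dt=vD\,d\zeta\,ds$. Put $D_*=1+s_*\Lambda_0'\ge0$ and change variable from $s$ to $D$. For small $\eta$,

$$\operatorname{Prob}(D<\eta)\asymp\int_{\mathcal I}\big(\eta^2-D_*(\zeta)^2\big)_+\,d\zeta.$$

The integral is at most $|\mathcal I|\eta^2$. At an interior minimum $\zeta_0$ we have $D_*\le K(\zeta-\zeta_0)^2$, so the integral is at least a constant times $\eta^{5/2}$. Taking $\eta\asymp1/\lambda$ proves (10).

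Under the last hypothesis of the theorem, all zeros of $D_*$ are nondegenerate for small $\varepsilon$, and the integral is $\asymp\eta^{5/2}$. By (1), the orders $\nu=5/2$ and $\nu=2$ give $q=11/7$ and $q=5/3$. The upstream derivative stays bounded, so $q_{stat}^-=1$. ∎

### 3.4 Determination of $q_{sen}$ and $q_{rel}$

**Theorem 3.** *A triplet belongs to some record if and only if*

$$q_{sen}\le\frac{(k+1)^2(q_{stat}-1)-2}{2k}=\begin{cases}2q_{stat}-3,&k=1,\\[2pt](9q_{stat}-11)/4,&k=2.\end{cases}\tag{16}$$

*For any $\eta>0$, the record can be chosen with $|z|\le\eta$.*

*Proof of necessity.* Let $\nu=(3-q_{stat})/(q_{stat}-1)$. If $\nu\le k$, the right side of (16) is at least 1 and there is nothing to prove.

Otherwise take $k<a<\nu$. By Fubini's theorem, $|\dot z|^a$ is almost surely integrable on the window. Hölder's inequality then gives $\mu_i\le K\ell^{1-k/a}$. Hence $\alpha_{min}\ge1-k/\nu$.

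The density of $\dot z$ is bounded, so $|\dot z|^{-a}$ is integrable on the window for $0<a<1$. By Jensen's inequality,

$$\frac1\ell\int_{\text{box}}|\dot z|^k\,dt\ge\left(\frac1\ell\int_{\text{box}}|\dot z|^{-a}\,dt\right)^{-k/a}\ge K^{-1}\ell^{k/a}.$$

Hence $\alpha_{max}\le1+k$. Inserting both bounds in (3) gives (16).

*Proof of sufficiency.* As $\beta$ ranges over $0<\beta\le1$ with $k\beta<\nu$, the equation

$$\frac1{1-q_{sen}}=\frac1{1-k\beta/\nu}-\frac1{1+k\beta}$$

gives every $q_{sen}<1$ allowed by (16). Choose $\beta$ accordingly.

Cut the time axis into cells by a Poisson process of unit rate. Give each cell an independent mark $X$, equal to 1 with probability $\beta$ and otherwise uniform on $(0,1)$. If $s$ is an independent uniform variable, then $Xs^\beta$ is uniform, because

$$\langle(Xs^\beta)^n\rangle=\left(\beta+\frac{1-\beta}{n+1}\right)\frac1{1+\beta n}=\frac1{n+1}.$$

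Let $Q$ be the quantile function of the modulus of the $q$-Gaussian. At relative position $s\in(0,1)$ in a cell, put

$$f=\begin{cases}Q\big(\tfrac12X(2s)^\beta\big),&s<\tfrac12,\\[2pt]Q\big(1-\tfrac12X(2-2s)^\beta\big),&s\ge\tfrac12.\end{cases}$$

Within each cell $f\asymp s^\beta(1-s)^{-\beta/\nu}$, so $M=\int_{\text{cell}}f\,dt$ is finite. With $t_j$ the left end of the cell and $n=\lceil M/\eta\rceil$, define

$$\psi(t)=\operatorname{dist}\left(\int_{t_j}^tf\,dt',\ \frac Mn\mathbb Z\right).$$

Then $0\le\psi\le\eta$, $\psi$ vanishes at the ends of the cell, and $|\dot\psi|=f$ almost everywhere.

Let $G$ be an independent centred stationary Gaussian process with covariance $c(\tau)=(1+\tau^2)^{-1/(4(q_{rel}-1))}$. This is a valid covariance, being a mixture of Gaussian kernels. In each cell put

$$z(t)=\psi(t)\operatorname{sign}G(t_j).$$

The process is stationary and ergodic, since it is a factor of two independent mixing processes. We check its three indices.

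*The $q_{stat}$ index.* The relative position of a fixed time in its cell is uniform. So $|\dot z|$ is $Q$ of a uniform variable. The sign of $\dot z$ is symmetric, and hence $\dot z$ is exactly $q$-Gaussian.

*The $q_{sen}$ index.* A long window meets finitely many cells and contains a whole one. The behaviour of $f$ at the cell ends gives $\max\mu_i\asymp\ell^{1-k\beta/\nu}$ and $\min\mu_i\asymp\ell^{1+k\beta}$, as required.

*The $q_{rel}$ index.* For a bin $E$, let $e_E$ and $o_E$ be the even and odd parts of its indicator. Write $\psi_0=\psi(0)$ and $\psi_\tau=\psi(\tau)$, and let $\tau'$ be the distance between the left ends of the cells containing $0$ and $\tau$. By the arcsine formula for Gaussian signs, the covariance of $1_E(z(0))$ and $1_F(z(\tau))$ is

$$c_{EF}=\operatorname{Cov}\big(e_E(\psi_0),e_F(\psi_\tau)\big)+\tfrac2\pi\big\langle o_E(\psi_0)\,o_F(\psi_\tau)\arcsin c(\tau')\big\rangle.$$

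Except with probability $O(e^{-\sqrt\tau})$, the two cells lie within $\sqrt\tau$ of $0$ and of $\tau$. They are then determined by independent parts of the marked Poisson process. Therefore

$$c_{EF}=\tfrac2\pi\,c(\tau)\big(\langle o_E(\psi_0)\rangle\langle o_F(\psi_0)\rangle+o(1)\big).$$

Let $z_1$ be the lower edge of the highest bin $E$ of positive probability. Then $\langle o_E(\psi_0)\rangle=\frac12\operatorname{Prob}(\psi_0>|z_1|)$, which is positive because at least two bins have positive probability. Thus $\sum c_{EF}^2\asymp c(\tau)^2$.

Pinsker's inequality bounds $I(\tau)$ below, and the $\chi^2$ divergence bounds it above, by multiples of this sum. So $I(\tau)\asymp\tau^{-1/(q_{rel}-1)}$. ∎

### 3.5 Exact shocks with prescribed triplets

We call a flow with one perpendicular fast shock *frozen* if $u$ and $P$ are uniform on each side. By (4), the other variables on each side then depend only on $\xi$. We work in the spacecraft frame, with $0<u^-<u^+$.

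**Theorem 4.** *Take any constant perpendicular fast shock with $B\ne0$, $w\neq0$ and fluxes $J_0^\pm$. There is $\eta>0$ with the following property. For any two continuous functions $z^\pm$ with $|z^\pm|\le\eta$, some frozen flow solves (4)–(6) exactly for all time and has*

$$J(x,t)=J_0^\pm+z^\pm(t-x/u^\pm)\tag{17}$$

*everywhere on the respective sides of the shock.*

*Proof.* Keep $u^\pm$ and $P^\pm$ fixed, and hence also $m$ and $\Delta$. Keep the directions of $B$ and $w$ fixed, and write $B$, $w$ for their moduli. Give a parcel the volume $v$ upstream and $v-\Delta$ downstream, with the same $w$ and $b=vB$ on both sides. Then (5) holds.

Since

$$W=\frac{Pv}{\gamma-1}-\frac{2-\gamma}{\gamma-1}\,\frac{b^2}{2v},$$

the energy condition $[W]=(P^++P^-)\Delta/2$ is equivalent to

$$b^2=\frac{2v(v-\Delta)}{(2-\gamma)\Delta}\left([P]\,v-P^+\Delta-\frac{\gamma-1}2(P^++P^-)\Delta\right).\tag{18}$$

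Define $b(v)$ by (18). Near the original state, $b^2$ and $p^\pm$ stay positive and the fast shock inequalities persist. Hence any profiles $v(\xi)$, $w(\xi)$ near that state give an exact solution with front $\xi=mt$. The shock crosses this structure without emitting a wave.

The two fluxes of a parcel are

$$J^-=\frac{\sqrt{(u^-)^2+w^2}}{v},\qquad J^+=\frac{\sqrt{(u^+)^2+w^2}}{v-\Delta}.$$

Their Jacobian does not vanish:

$$\frac{\partial(\ln J^-,\ln J^+)}{\partial(v,w)}=\frac{w}{(v-\Delta)\big((u^-)^2+w^2\big)}-\frac{w}{v\big((u^+)^2+w^2\big)}>0.$$

So $(v,w)=\Phi(J^--J_0^-,\,J^+-J_0^+)$ for a diffeomorphism $\Phi$ defined on some square $[-\eta,\eta]^2$. Now solve

$$\frac{d\tau^-}{d\xi}=-\frac v{u^-},\qquad\frac{d\tau^+}{d\xi}=-\frac{v-\Delta}{u^+},\qquad(v,w)=\Phi\big(z^-(\tau^-),z^+(\tau^+)\big),$$

with $\tau^\pm(0)=0$. The right sides are bounded and continuous, so Peano's theorem gives a solution for all $\xi$.

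Parcel $\xi$ is at $x=u^-t+\int_0^\xi v\,d\xi'$ ahead of the shock, and at $x=u^+t+\int_0^\xi(v-\Delta)\,d\xi'$ behind it. These agree on the front because $[u]=m\Delta$. Thus $\tau^\pm=t-x/u^\pm$, which is (17). ∎

**Corollary.** *Consider frozen flows with locally absolutely continuous profiles and states in a compact set of fast shocks. A pair of triplets is recorded in such a flow by a spacecraft that is not blind if and only if both triplets satisfy (16) and $q^+_{stat}\ge q^-_{stat}$.*

*Proof.* Use time averages along the front in (1). There $\tau^\pm$ are bi-Lipschitz functions of $t$, so by the ergodic theorem the indices at the front equal those of the records. Necessity follows from Theorems 1(a) and 3.

For sufficiency, insert two records from Theorem 3 in Theorem 4. Then $\Gamma^+\asymp|v_\xi|+|w_\xi|\asymp|\dot z^-|+|\dot z^+|$. Hence $q[\Gamma^+]=\max(q^-_{stat},q^+_{stat})=q^+_{stat}$, so the spacecraft is not blind. ∎

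Theorem 4 also produces pairs with $q^+_{stat}<q^-_{stat}$, so blind velocities must indeed be excluded in Theorem 1.

### 3.6 Comparison with the three shock events

| | A calm | A shock | B calm | B shock | C calm | C shock |
|---|---|---|---|---|---|---|
| $q_{stat}$ | 1.37 | 1.52 | 1.41 | 1.78 | 1.38 | 1.64 |
| $q_{rel}$ | 3.12 | 3.57 | 12.89 | 10.78 | 8.16 | 9.77 |
| $q_{sen}$ | 0.080 | 0.022 | −0.438 | −0.007 | −0.242 | 0.273 |
| Bound (16), $k=2$ | 0.333 | 0.670 | 0.423 | 1.255 | 0.355 | 0.940 |

**Table 1:** Triplets from Table 2 of Pavlos et al. (2013), with the upper bound on $q_{sen}$.

All three events obey (9), and all six triplets obey (16) with $k=2$. Each observed pair is therefore realized by an exact MHD shock. Pavlos et al. do not state the power $k$ explicitly. With $k=1$, only the calm period of event A would violate (16).

All calm values of $q_{stat}$ are below $11/7\approx1.57$. The shock value of event C is inside the interval of Theorem 2, that of A is 0.05 below it, and that of B is 0.11 above it.

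## 4. Summary of results and discussion

- The rise of $q_{stat}$ seen in three events corresponds to a one-way law, valid at the front of every planar fast shock in calm plasma for almost every spacecraft velocity.
- For the gradients of the full plasma state, the law also holds at curved shocks crossing density structures or Alfvénic flows.
- Every non-parallel fast shock generates a tail with $11/7\le q_{stat}\le5/3$ from a weak smooth density structure.
- Inequality (16) is the only universal relation within a triplet.
- No one-way law holds for $q_{sen}$ or $q_{rel}$, in agreement with the differences between the three events.

These results concern limiting indices in ideal MHD. Measured indices are fits over finite ranges, and a lag of 31 ms corresponds to about 12 km, where kinetic effects matter. Table 1 is therefore only a consistency check.

Theorem 1 describes the front, and it extends to whole records for frozen flows. Theorem 2 averages over position and time before breaking, and its tail has one sign. We do not determine the statistics of a fully developed sheath.

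## 5. Theoretical Interpretations of the Results

### 5.1 The *q*-triplet and the *q*-extension of the central limit theorem

The set (16) has nonempty interior. For the indices as they are extracted from time series, this answers the question of Tsallis (2011): all three are independent. Algebraic identities such as those of Tsallis et al. (2005) can describe particular systems, but they cannot be universal.

The records of Theorem 3 are built from ordinary Poisson and Gaussian processes. A measured triplet therefore does not by itself show that the $q$-central limit theorem of Umarov et al. (2008) is at work.

### 5.2 Classical MHD and the transition from calm to shock

Ideal MHD contains two mechanisms that raise $q_{stat}$. In Theorem 2 the shock converts a static structure into a wave, whose steepening creates a new tail. In Theorem 4 heavy-tailed variations of density and speed cancel in the upstream flux, and the shock destroys the cancellation. The same plasma then shows one triplet before the shock and another after it.

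A change of the triplet thus requires neither fractional dynamics nor a failure of MHD. A persistent decrease of the tail index $q$ at planar fronts in calm plasma would be evidence of such a failure.
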